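\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bfseries Periodic sets are not extremal among solution-free sets that have a density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
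\maketitle

\begin{abstract}
We show that a set of positive integers which has a natural density and avoids a linear equation can be far denser than every periodic set avoiding the same equation. For all large $k$ we give a homogeneous equation in $k+1$ variables that is avoided by a set of natural density at least $2^{-k-1}$, but by no periodic set of density greater than $k^{-k/5}$. This settles the comparison between Ruzsa's modular density and natural density: for equations in $n$ variables, the supremum of their ratio is $n^{\Theta(n)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic extremal problem in additive number theory asks how large a set of integers can be if it contains no solution of a given \emph{linear equation}
\[
\cL\colon\quad c_1x_1+\cdots+c_nx_n=0.
\]
Such a set is called \emph{$\cL$-free}. We assume throughout that the coefficients are non-zero integers, that their greatest common divisor is $1$, and that both signs occur. If $n\geq3$ and the coefficients sum to zero, then every set of positive upper density contains a non-constant solution, by a theorem of Roth \cite{Roth}. We are concerned with \emph{non-invariant} equations, those with $c_1+\cdots+c_n\neq0$. Their systematic study was begun by Ruzsa \cite{Ruzsa}.

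The first source of $\cL$-free sets is congruences. Define the \emph{modular density} of $\cL$ by
\[
\varrho(\cL)=\sup\Big\{\frac{|S|}{m}: m\in\N,\ S\subseteq\Z/m\Z\text{ contains no solution of $\cL$ modulo $m$}\Big\}.
\]
This is also the supremum of the densities of periodic $\cL$-free subsets of $\N=\{1,2,\ldots\}$, because under our assumptions every solution modulo $m$ lifts to a solution in positive integers. It is bounded from below in terms of the number of variables alone.

\begin{Theorem}[Ruzsa's lower bound, cf.~\cite{Ruzsa}]\label{thm:ruzsa}
Every non-invariant equation $\cL$ in $n$ variables satisfies $\varrho(\cL)\geq(2n)^{-n}$.
\end{Theorem}

We recall the short proof in Section~\ref{sec:examples}. To compare periodic sets with general ones, write
\[
\underline d(A)=\liminf_{N\to\infty}\frac{|A\cap[1,N]|}{N}
\qquad\text{and}\qquad
\overline d(A)=\limsup_{N\to\infty}\frac{|A\cap[1,N]|}{N},
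\]
and write $d(A)$ for their common value when they agree. Let $\Lambda(\cL)$, $\underline\Lambda(\cL)$ and $\overline\Lambda(\cL)$ be the suprema of $d(A)$, $\underline d(A)$ and $\overline d(A)$ over $\cL$-free sets $A\subseteq\N$, where the first supremum is restricted to sets that have a density. Then
\begin{equation}\label{eq:chain}
\varrho(\cL)\leq\Lambda(\cL)\leq\underline\Lambda(\cL)\leq\overline\Lambda(\cL).
\end{equation}
The problem of comparing the modular, lower, upper and finite extremal densities of an equation goes back to Ruzsa \cite{Ruzsa}, and Schoen \cite{Schoen} answered several of his questions. For sum-free sets and their most familiar generalization, all terms of \eqref{eq:chain} coincide. This follows from the next result, since the residue class $1$ modulo $k$ is solution-free.

\begin{Theorem}[\L uczak--Schoen, \cite{LS}]
Let $k\geq2$. If $A\subseteq\N$ contains no solution of $x_1+\cdots+x_k=y$ and $\overline d(A)>1/(k+1)$, then $A$ lies in a periodic set that contains no solution either.
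\end{Theorem}

For other equations there is a second source of solution-free sets, namely the sizes of their elements. Constructions of this kind are studied in \cite{CG,Schoen,BHKLS,Hegarty,HT}. The following one is typical.

\begin{Example}\label{ex:four}
Let $\cL$ be $x+y=4z$ and let $A=\N\cap\bigcup_{i\geq0}(8^i,2\cdot8^i]$. A sum of two elements of $A$ lies in an interval $(8^i,4\cdot8^i]$, whereas four times an element lies in an interval $(4\cdot 8^i,8^{i+1}]$. Hence $\overline\Lambda(\cL)\geq\overline d(A)=4/7$. On the other hand $\varrho(\cL)\leq1/2$, because $S+S=\Z/m\Z$ whenever $|S|>m/2$.
\end{Example}

The set in Example~\ref{ex:four} depends on gaps whose length is proportional to their position. A set of positive natural density has no such gaps, so one might expect that for these sets congruences are the only obstruction that matters.

\begin{Problem}\label{prob}
Is $\Lambda(\cL)=\varrho(\cL)$ for every non-invariant equation $\cL$? If not, how large can $\Lambda(\cL)/\varrho(\cL)$ be?
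\end{Problem}

This is the case of Ruzsa's comparison problem for sets that have a density. The formulation is ours, and we know of no earlier answer. Our main result gives a negative answer to the first question, even for sets that are evenly distributed in all intervals.

\begin{Theorem}[Natural density versus modular density]\label{thm:main}
For every sufficiently large $k$ there exist a non-invariant equation
\[
\cL\colon\quad a_1x_1+\cdots+a_kx_k=by
\]
with positive integers $a_1,\ldots,a_k,b$, an $\cL$-free set $A\subseteq\N$, and a number $\delta\geq2^{-k-1}$ such that:
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $|A\cap I|=\delta|I|+O_{\cL}(1)$ for all finite intervals $I\subseteq\N$, and in particular $d(A)=\delta$;
\item $\varrho(\cL)\leq k^{-k/5}$.
\end{enumerate}
\end{Theorem}

Together with Theorem~\ref{thm:ruzsa}, this answers the second question up to a constant factor in the exponent.

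\begin{Corollary}\label{cor}
Let $K(n)$ be the supremum of $\Lambda(\cL)/\varrho(\cL)$ over non-invariant equations in $n$ variables. Then
\[
n^{(1/5-o(1))n}\leq K(n)\leq(2n)^n.
\]
The same bounds hold with $\underline\Lambda$ or $\overline\Lambda$ in place of $\Lambda$.
\end{Corollary}

The set $A$ in Theorem~\ref{thm:main} is locally a union of residue classes, and these classes rotate slowly as a function of $\log n$. The device of letting a congruence condition depend on the scale has been used before; it appears, for instance, in the examples of Kousek and Radi\'c \cite{KR} concerning infinite sumsets $B+B$. Most of our work goes into finding an equation for which this device succeeds while every fixed modulus fails.

\section{Notation}

We write $[k]=\{1,\ldots,k\}$ and $e(t)=e^{2\pi it}$. The fractional part of $t$ is $\{t\}$, and its distance to the nearest integer is $\|t\|$. Logarithms are natural. The symbol $o(1)$ refers to the limit in which the number of variables tends to infinity.

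For a periodic function $g$ on $\Z$, let $\E\,g$ denote its mean over a period, and put
\[
\widehat g(\xi)=\E_z\,g(z)e(-\xi z)\qquad(\xi\in\Q/\Z).
\]
If $g$ has period $m$, then $\widehat g(\xi)=0$ unless $m\xi=0$. All sums over frequencies below are therefore finite. For $q\in\N$ we set $T_q=\{\xi\in\Q/\Z:q\xi=0\}$.

\section{Outline of the proof}\label{sec:outline}

Let $k\geq3$ and $M\geq2k$ be integers, and let $M_1,\ldots,M_k$ be distinct primes in $[M,2M]$. Put
\[
Q=M_1\cdots M_k\qquad\text{and}\qquad a_j=Q/M_j.
\]
For $c\in\N$ we consider the equation
\[
\cL_c\colon\quad a_1x_1+\cdots+a_kx_k=(a_1+\cdots+a_k+cQ)\,y.
\]
It is non-invariant, and its coefficients have greatest common divisor $1$. After division by $Q$ it reads
\begin{equation}\label{eq:L}
\frac{x_1-y}{M_1}+\cdots+\frac{x_k-y}{M_k}=cy.
\end{equation}
The proof has two parts. The first works for any choice of the primes.

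\begin{Theorem}\label{thm:construction}
If $c\geq(4MQ)^{2M}$, then there is an $\cL_c$-free set $A\subseteq\N$ that has exactly $\prod_{j=1}^k\frac{M_j-1}{2}$ elements in each block $\{iQ+1,\ldots,(i+1)Q\}$, $i\geq0$.
\end{Theorem}

The second requires the primes to be in general position.

\begin{Theorem}\label{thm:periodic}
For every sufficiently large $k$ one can choose $M,M_1,\ldots,M_k$ as above and $c_0\in\N$ so that $\varrho(\cL_c)\leq k^{-k/5}$ whenever $c_0$ divides $c$.
\end{Theorem}

These two statements give the main result at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the primes and $c_0$ by Theorem~\ref{thm:periodic}, and let $c\geq(4MQ)^{2M}$ be a multiple of $c_0$. Then (2) holds for $\cL=\cL_c$. The set $A$ from Theorem~\ref{thm:construction} satisfies $\big||A\cap I|-\delta|I|\big|\leq2Q$ for every finite interval $I\subseteq\N$, where
\[
\delta=2^{-k}\prod_{j=1}^k\Big(1-\frac1{M_j}\Big)\geq2^{-k}\Big(1-\frac kM\Big)\geq2^{-k-1}.\qedhere
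\]
\end{proof}

\paragraph{Outline of the proof of Theorem~\ref{thm:construction}.}
A positive solution of \eqref{eq:L} has $x_j\equiv y\pmod{M_j}$ for every $j$, and it has $x_j/y$ comparable to $c$ for at least one $j$. We allow an integer $n$ to occupy just under half of the residue classes modulo each $M_j$. The permitted half is rotated by half a turn when $n$ is multiplied by $c$. The two requirements on $x_j$ and $y$ then conflict.

\paragraph{Outline of the proof of Theorem~\ref{thm:periodic}.}
Let $S$ be a periodic set of density at least $\alpha=k^{-k/5}$. Since $c$ is highly divisible, we may pass to a progression on which $S$ has no substantial bias to a prescribed modulus. We then find $y\in S$ for which the sets $\{z:y+M_jz\in S\}$ have sum equal to all of $\Z$.

An obstruction to this would be a frequency $\xi$ that is significant for many of these $k$ sets. For primes in general position, one such frequency imposes nearly $k$ independent biases on $S$ (Section~\ref{sec:generic}). A Riesz product shows that the total squared bias of $S$ is at most $2\log(2/\alpha)=O(k\log k)$. It follows that the significant frequencies have small dimension, and that none of them is significant enough to survive a $k$-fold convolution (Section~\ref{sec:periodic}).

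\section{Dissociated families and generic coefficients}\label{sec:generic}

\begin{Definition}
Let $q\in\N$. A family $\xi_1,\ldots,\xi_d\in\Q/\Z$ is \emph{$q$-dissociated} if $\varepsilon_1\xi_1+\cdots+\varepsilon_d\xi_d\notin T_q$ for every non-zero $\varepsilon\in\{-1,0,1\}^d$. When $q=1$ we simply say \emph{dissociated}.
\end{Definition}

No choice of integers $a_1,\ldots,a_k$ makes $a_1\xi,\ldots,a_k\xi$ dissociated for every $\xi\neq0$, since $\xi$ may be annihilated by $a_1-a_2$, say. With two frequencies there can also be relations such as $a_1\xi_1=a_2\xi_2$. The next lemma shows that, for generic coefficients, it is enough to exclude bounded torsion and to discard one coefficient per frequency.

\begin{Lemma}\label{lem:generic}
For every $k$ there is a non-zero polynomial $P\in\Z[t_1,\ldots,t_k]$ with the following property. Let $a\in\Z^k$, and suppose that $q=|P(a)|\neq0$. If $1\leq d\leq k$ and $\xi_1,\ldots,\xi_d$ is $q$-dissociated, then there is $J\subseteq[k]$ with $|J|\geq k-d$ such that the family $(a_j\xi_i)_{i\in[d],\,j\in J}$ is dissociated.
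\end{Lemma}

\begin{proof}
By a \emph{sign matrix} we mean a $d\times k$ matrix with entries in $\{-1,0,1\}$. Regard $t=(t_1,\ldots,t_k)$ as a column vector. Consider all data consisting of an integer $d\in[k]$, sign matrices $E_1,\ldots,E_r$ with $r\leq d$, and a vector $\varepsilon\in\{-1,0,1\}^d$ that lies in the $\Q(t)$-linear span of $E_1t,\ldots,E_rt$. For each such datum, clear denominators and fix an identity
\begin{equation}\label{eq:identity}
\lambda_0(t)\,\varepsilon=\sum_{l=1}^r\lambda_l(t)\,E_lt,
\qquad \lambda_0,\ldots,\lambda_r\in\Z[t],\quad\lambda_0\neq0.
\end{equation}
There are finitely many data. Let $P$ be the product of the corresponding polynomials $\lambda_0$.

Now let $a$, $q$ and $\xi=(\xi_1,\ldots,\xi_d)$ be as in the statement. Call a sign matrix $E$ a \emph{relation} if $(Ea)\cdot\xi=0$ in $\Q/\Z$. Choose $J\subseteq[k]$ maximal with the property that no non-zero relation is supported on the columns in $J$. The family $(a_j\xi_i)_{i\in[d],j\in J}$ is then dissociated. By maximality, for every $j\notin J$ there is a relation $E^{(j)}$, supported on $J\cup\{j\}$, whose $j$th column $\varepsilon^{(j)}$ is non-zero.

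Suppose that more than $d$ indices lie outside $J$. Let $V\subseteq\Q(t)^d$ be the span of the vectors $E^{(j)}t$ with $j\notin J$. Choose $B\subseteq[k]\setminus J$ so that $(E^{(l)}t)_{l\in B}$ is a basis of $V$. As $|B|\leq d$, there is an index $j\notin J\cup B$. None of the basis vectors involves $t_j$, so $V$ is stable under $\partial/\partial t_j$. Therefore
\[
\varepsilon^{(j)}=\frac{\partial}{\partial t_j}E^{(j)}t\in V.
\]
Take the identity \eqref{eq:identity} belonging to $\varepsilon^{(j)}$ and $(E^{(l)})_{l\in B}$, put $t=a$, and pair both sides with $\xi$. Each $E^{(l)}$ is a relation, so we obtain $\lambda_0(a)\,(\varepsilon^{(j)}\cdot\xi)=0$. Since $\lambda_0(a)$ divides $q$, this contradicts $q$-dissociativity.
\end{proof}

\begin{Lemma}\label{lem:primes}
For $k\geq3$ there are $M\geq2k$ and distinct primes $M_1,\ldots,M_k\in[M,2M]$ such that the numbers $a_j=Q/M_j$ satisfy $P(a)\neq0$.
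\end{Lemma}

\begin{proof}
The monomials $\prod_{i\neq j}m_i$, $j\in[k]$, have linearly independent exponent vectors, so they are algebraically independent. Hence
\[
P\Big(\prod_{i\neq1}m_i,\ldots,\prod_{i\neq k}m_i\Big)\prod_{i<j}(m_i-m_j)
\]
is a non-zero polynomial in $m_1,\ldots,m_k$. It cannot vanish on all of $X^k$ when $|X|$ exceeds its degree. Take for $X$ the set of primes in $[M,2M]$, with $M$ large.
\end{proof}

\section{A set with rotating residue classes}\label{sec:construction}

We first record the two properties of solutions mentioned in the outline. Put $W=c+\sum_{j=1}^k1/M_j$, so that $c\leq W\leq2c$.

\begin{Lemma}\label{lem:solutions}
Let $x_1,\ldots,x_k,y\in\N$ solve $\cL_c$. Then $x_j\equiv y\pmod{M_j}$ for every $j$, and for at least one $j$ we have
\[
\frac{MW}{k}\leq\frac{x_j}{y}\leq2MW.
\]
\end{Lemma}

\begin{proof}
Modulo $M_j$ the equation becomes $a_jx_j\equiv a_jy$, and $a_j$ is invertible modulo $M_j$. By \eqref{eq:L}, the positive numbers $x_j/M_j$ have sum $Wy$. The largest of them lies between $Wy/k$ and $Wy$.
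\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
For $n\in\N$ put $n^*=Q\lceil n/Q\rceil$, so that $n\leq n^*\leq Qn$. Define
\[
\varphi(n)=\frac{\log n^*}{2\log c}
\]
and
\[
A=\Big\{n\in\N:\Big\{\frac n{M_j}-\varphi(n)\Big\}<\frac{M_j-1}{2M_j}\ \text{ for every }j\in[k]\Big\}.
\]
On a block $\{iQ+1,\ldots,(i+1)Q\}$ the function $\varphi$ is constant. A half-open arc of length $(M_j-1)/(2M_j)$ contains exactly $(M_j-1)/2$ of any $M_j$ equally spaced points of $\R/\Z$. By the Chinese remainder theorem, $A$ has the required number of elements in each block.

Suppose that $x_1,\ldots,x_k,y\in A$ solve $\cL_c$, and let $j$ be the index supplied by Lemma~\ref{lem:solutions}. Then $c\leq x_j/y\leq4Mc$, and so $c/Q\leq x_j^*/y^*\leq4MQc$. This gives
\[
\Big|\varphi(x_j)-\varphi(y)-\frac12\Big|\leq\frac{\log(4MQ)}{2\log c}\leq\frac1{4M}\leq\frac1{2M_j}.
\]
Thus $\|\varphi(x_j)-\varphi(y)\|\geq(M_j-1)/(2M_j)$. However, $x_j/M_j$ and $y/M_j$ differ by an integer. Since both $x_j$ and $y$ belong to $A$, it follows that $\|\varphi(x_j)-\varphi(y)\|<(M_j-1)/(2M_j)$, a contradiction.
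\end{proof}

\section{Solutions in periodic sets}\label{sec:periodic}

Throughout this section $k$ is large and the primes are those of Lemma~\ref{lem:primes}. We set
\[
\alpha=k^{-k/5},\qquad q=|P(a)|,\qquad R=k!\,qQ.
\]
The main step is the following statement about sumsets.

\begin{Proposition}\label{prop:sumset}
Let $S\subseteq\Z$ be a periodic set with relative density at least $\alpha/2$ in every residue class modulo $R$. Then there is $y\in S$ such that the sets $D_j=\{z\in\Z:y+M_jz\in S\}$ satisfy
\[
D_1+\cdots+D_k=\Z.
\]
\end{Proposition}

We fix such a set $S$ until the end of Section~\ref{sec:sum}.

\subsection{Averaged Fourier coefficients}

On each residue class modulo $R$, divide the indicator function of $S$ by the relative density of $S$ in that class. The result is a periodic function $f\colon\Z\to[0,2/\alpha]$, supported on $S$, which has mean $1$ on every class modulo $R$. For $j\in[k]$ and $y\in\Z$ put $f_{j,y}(z)=f(y+M_jz)$. The absolute value of $\widehat{f_{j,y}}(\xi)$ depends on $y$ only through its class modulo $M_j$. Define
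\[
F_j(\xi)=\frac1{M_j}\sum_{u=0}^{M_j-1}\big|\widehat{f_{j,u}}(\xi)\big|
\qquad\text{and}\qquad
s(\xi)=\frac1k\sum_{j=1}^kF_j(\xi)^2.
\]

\begin{Lemma}\label{lem:basic}
For $j\in[k]$, $\xi\in\Q/\Z$ and $n\in\N$ the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $0\leq F_j(\xi)\leq1$, and $F_j(\xi)=0$ if $\xi\in T_{k!q}\setminus\{0\}$.
\item $\sum_{\eta\in\Q/\Z}F_j(\eta)^2\leq2/\alpha$.
\item $\sum_{\tau\in T_q}F_j(\xi+\tau)^2\leq1$.
\item $1-s(n\xi)\leq2n^2(1-s(\xi))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $g=f_{j,u}$. Since $k!\,qM_j$ divides $R$, the non-negative function $g$ has mean $1$ on every class modulo $k!\,q$. This gives (i). By Parseval's identity,
\[
\sum_\eta|\widehat g(\eta)|^2=\E\,g^2\leq\frac2\alpha
\]
and
\[
\sum_{\tau\in T_q}|\widehat g(\xi+\tau)|^2
=\frac1q\sum_{v=0}^{q-1}\big|\E_z\,g(v+qz)e(-\xi(v+qz))\big|^2\leq1.
\]
Averaging over $u$ and applying the Cauchy--Schwarz inequality gives (ii) and (iii).

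For (iv), choose $\theta\in\R$ with $e(\theta)\widehat g(\xi)=|\widehat g(\xi)|$. The inequality $1-\cos nt\leq n^2(1-\cos t)$ yields
\[
1-|\widehat g(n\xi)|\leq\E_z\,g(z)\big(1-\cos2\pi n(\theta-\xi z)\big)\leq n^2\big(1-|\widehat g(\xi)|\big).
\]
Hence $1-F_j(n\xi)\leq n^2(1-F_j(\xi))$. Now use $1-v\leq1-v^2\leq2(1-v)$ for $v\in[0,1]$, and average over $j$.
\end{proof}

\subsection{A joint bound for dissociated frequencies}

The next lemma uses the Riesz product argument behind Rudin's inequality and Chang's lemma \cite{Rudin,Chang}. Applying that argument to each $j$ separately would lose a factor $k$. Lemma~\ref{lem:generic} lets us treat nearly all $j$ in a single product.

\begin{Lemma}\label{lem:riesz}
If $1\leq d\leq k$ and $\xi_1,\ldots,\xi_d$ is $q$-dissociated, then
\[
k\sum_{i=1}^ds(\xi_i)\leq d^2+\tfrac25k\log k+2.
\]
\end{Lemma}

\begin{proof}
Let $J$ be given by Lemma~\ref{lem:generic}. Below, $i$ ranges over $[d]$ and $j$ over $J$. Write $\beta_{ij}=F_j(\xi_i)$. For $0\leq u<M_j$ choose $\omega_{ij}(u)$ of modulus $1$ so that $\omega_{ij}(u)\widehat{f_{j,u}}(\xi_i)\geq0$, and define a periodic function $\psi_{ij}$ on $\Z$ by
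\[
\psi_{ij}(u+M_jz)=\omega_{ij}(u)\,e(-\xi_iz).
\]
Then $|\psi_{ij}|=1$ and $\E\,f\psi_{ij}=\beta_{ij}$. Since $Q=a_jM_j$, we also have
\[
\psi_{ij}(x+Q)=e(-a_j\xi_i)\,\psi_{ij}(x).
\]
Let $\varepsilon_{ij}\in\{-1,0,1\}$ be not all zero. Translation by $Q$ multiplies $\prod_{i,j}\psi_{ij}^{\varepsilon_{ij}}$ by $e(-\sum_{i,j}\varepsilon_{ij}a_j\xi_i)$, which is different from $1$ by the choice of $J$. Every such product therefore has mean zero.

Put $\Psi=\sum_{i,j}\beta_{ij}\operatorname{Re}\psi_{ij}$. By convexity, $e^{\beta v}\leq\cosh\beta+v\sinh\beta$ for $v\in[-1,1]$. Expanding the resulting product, we find
\[
\E\,e^{\Psi}\leq\E\prod_{i,j}\big(\cosh\beta_{ij}+\sinh\beta_{ij}\operatorname{Re}\psi_{ij}\big)
=\prod_{i,j}\cosh\beta_{ij}\leq\exp\Big(\frac12\sum_{i,j}\beta_{ij}^2\Big).
\]
On the other hand, Jensen's inequality for the probability density $f$ gives
\[
\exp\Big(\sum_{i,j}\beta_{ij}^2\Big)=\exp(\E\,f\Psi)\leq\E\,fe^{\Psi}\leq\frac2\alpha\,\E\,e^{\Psi}.
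\]
Consequently $\sum_{i,j}\beta_{ij}^2\leq2\log(2/\alpha)\leq\frac25k\log k+2$. There are at most $d^2$ pairs $(i,j)$ with $j\notin J$, and each contributes at most $1$ to $k\sum_is(\xi_i)$.
\end{proof}

We draw two consequences. The first says that $s(\xi)$ is never too close to $1$, and the second that it is usually small.

\begin{Corollary}\label{cor:gap}
If $k$ is large, then $s(\xi)\leq1-k^{-0.56}$ for every $\xi\neq0$.
\end{Corollary}

\begin{proof}
Let $d=\lceil\frac25\log k\rceil+2$. For large $k$ we have $2^d\leq k$ and $d^2+2<k$. We also have $4^{-d}\geq k^{-0.56}$, because $\frac25\log4<0.555$.

Suppose that $\xi\neq0$ and $s(\xi)>1-4^{-d}$. Lemma~\ref{lem:basic}(i) shows that $k!\,q\xi\neq0$. Put $\xi_i=2^{i-1}\xi$ for $i\in[d]$. A non-trivial combination of the $\xi_i$ with coefficients in $\{-1,0,1\}$ equals $n\xi$ with $0<|n|<2^d\leq k$. As $n$ divides $k!$, we have $qn\xi\neq0$, so the family is $q$-dissociated. By Lemma~\ref{lem:basic}(iv),
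\[
\sum_{i=1}^d\big(1-s(\xi_i)\big)\leq2\cdot4^{-d}\sum_{i=1}^d4^{i-1}<1.
\]
Hence $k\sum_is(\xi_i)>k(d-1)\geq\frac25k\log k+k$, which contradicts Lemma~\ref{lem:riesz}.
\end{proof}

\begin{Corollary}\label{cor:cover}
If $k$ is large, then the set $\Xi=\{\xi:s(\xi)\geq k^{-0.42}\}$ is covered by at most $3^{k^{0.43}}$ cosets of $T_q$.
\end{Corollary}

\begin{proof}
Let $d=\lceil k^{0.43}\rceil$. If $\Xi$ contained a $q$-dissociated family of size $d$, then Lemma~\ref{lem:riesz} would give $k^{1.01}\leq d^2+\frac25k\log k+2$, which is false for large $k$. A maximal $q$-dissociated family $\xi_1,\ldots,\xi_r$ in $\Xi$ therefore has $r\leq k^{0.43}$. By maximality, each element of $\Xi$ lies in $\sum_i\varepsilon_i\xi_i+T_q$ for some $\varepsilon\in\{-1,0,1\}^r$.
\end{proof}

\subsection{Summing over all frequencies}\label{sec:sum}

\begin{proof}[Proof of Proposition~\ref{prop:sumset}]
We claim that for large $k$,
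\begin{equation}\label{eq:error}
\sum_{\xi\neq0}\prod_{j=1}^kF_j(\xi)<1.
\end{equation}
If $\xi\notin\Xi$, then the inequality between the arithmetic and geometric means gives
\[
\prod_{j=3}^kF_j(\xi)\leq\Big(\frac{k\,s(\xi)}{k-2}\Big)^{(k-2)/2}\leq3k^{-0.21(k-2)}.
\]
By Lemma~\ref{lem:basic}(ii) and the Cauchy--Schwarz inequality, $\sum_\xi F_1(\xi)F_2(\xi)\leq2k^{k/5}$. The frequencies outside $\Xi$ thus contribute at most $6k^{0.42-0.01k}=o(1)$.

For any $\xi\neq0$, Corollary~\ref{cor:gap} and the inequality $v\leq\exp(-(1-v^2)/2)$ give
\[
\prod_{j=3}^kF_j(\xi)\leq\exp\Big(1-\frac k2\big(1-s(\xi)\big)\Big)\leq\exp\Big(1-\frac12k^{0.44}\Big).
\]
By Lemma~\ref{lem:basic}(iii), the sum of $F_1F_2$ over a coset of $T_q$ is at most $1$. Corollary~\ref{cor:cover} now shows that the non-zero frequencies in $\Xi$ contribute at most
\[
3^{k^{0.43}}\exp\Big(1-\frac12k^{0.44}\Big)=o(1).
\]
Both estimates depend only on $k$, and \eqref{eq:error} follows.

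When $y$ is uniformly distributed modulo $Q$, its residues modulo $M_1,\ldots,M_k$ are independent. The left side of \eqref{eq:error} is therefore the average over $y$ modulo $Q$ of
\[
\mathcal E(y)=\sum_{\xi\neq0}\prod_{j=1}^k\big|\widehat{f_{j,y}}(\xi)\big|.
\]
So $\mathcal E<1$ on some class modulo $Q$. The set $S$ meets every such class, and we fix $y\in S$ with $\mathcal E(y)<1$.

Let $m$ be a period of $f$, and let $w\in\Z$. By Fourier inversion,
\[
\frac1{m^{k-1}}\sum_{\substack{z_1,\ldots,z_k\bmod m\\z_1+\cdots+z_k\equiv w}}\ \prod_{j=1}^kf_{j,y}(z_j)
=\sum_\xi e(\xi w)\prod_{j=1}^k\widehat{f_{j,y}}(\xi)\geq1-\mathcal E(y)>0.
\]
Hence there are $z_j\in D_j$ whose sum is congruent to $w$ modulo $m$. Changing $z_1$ by a multiple of $m$ makes the sum equal to $w$.
\end{proof}

\subsection{Removing local bias and finishing the proof}

It remains to arrange the hypothesis of Proposition~\ref{prop:sumset}, which we do by a standard density increment.

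\begin{Lemma}\label{lem:increment}
There is $H\in\N$, depending only on $R$ and $\alpha$, with the following property. For every periodic $S\subseteq\Z$ of density at least $\alpha$ there are integers $0\leq h\leq H$ and $r$ such that $\{x\in\Z:r+R^hx\in S\}$ has relative density at least $\alpha/2$ in every class modulo $R$.
\end{Lemma}

\begin{proof}
Suppose that $S$ has relative density $\gamma\geq\alpha$ in a class modulo $R^h$, and relative density less than $\alpha/2$ in one of its $R$ subclasses modulo $R^{h+1}$. Then in another subclass its relative density is at least
\[
\frac{R\gamma-\gamma/2}{R-1}\geq\gamma\Big(1+\frac1{2R}\Big).
\]
Starting from $h=0$, pass to such a subclass for as long as possible. If $H$ satisfies $\alpha(1+1/(2R))^H>1$, then the process stops after fewer than $H$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Put $c_0=R^H$, and let $c$ be a multiple of $c_0$. It suffices to find a solution of $\cL_c$ in an arbitrary periodic set $S\subseteq\Z$ of density at least $\alpha$.

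Take $h$ and $r$ from Lemma~\ref{lem:increment}, and put $S'=\{x:r+R^hx\in S\}$. Let $y'\in S'$ be the element obtained by applying Proposition~\ref{prop:sumset} to $S'$, and let $y=r+R^hy'\in S$. The number $cy/R^h$ is an integer. Hence there are integers $z_1,\ldots,z_k$ with
\[
y'+M_jz_j\in S'\quad(j\in[k])\qquad\text{and}\qquad z_1+\cdots+z_k=\frac{cy}{R^h}.
\]
The numbers $x_j=y+R^hM_jz_j=r+R^h(y'+M_jz_j)$ belong to $S$, and
\[
\sum_{j=1}^k\frac{x_j-y}{M_j}=R^h\sum_{j=1}^kz_j=cy.
\]
This is \eqref{eq:L}.
\end{proof}

\section{Two complementary examples}\label{sec:examples}

\subsection{Periodic sets of density $(2n)^{-n}$}

The following construction proves Theorem~\ref{thm:ruzsa}, and with it the upper bound in Corollary~\ref{cor}. Let $m=2|c_1+\cdots+c_n|$ and
\[
B=\Big\{x\in\Z/m\Z:\Big\|\frac{c_ix}{m}\Big\|<\frac1{2n}\text{ for every }i\in[n]\Big\}.
\]
Divide $(\R/\Z)^n$ into $(2n)^n$ half-open cubes of side $1/(2n)$. One of them contains the point $(c_ix/m)_{i\in[n]}$ for at least $(2n)^{-n}m$ values of $x$. Subtracting one of these values from all of them shows that $|B|\geq(2n)^{-n}m$.

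If $x_1,\ldots,x_n\in1+B$, then $\|\sum_ic_ix_i/m-1/2\|<1/2$. So $\sum_ic_ix_i$ is not divisible by $m$, and $1+B$ contains no solution modulo $m$.

\subsection{Sets of lower density $1/(9k)$}

If we ask only for positive lower density, then the equations of Theorem~\ref{thm:main} admit much larger solution-free sets.

\begin{Proposition}\label{prop:lower}
With $k,M,M_1,\ldots,M_k$ as in Section~\ref{sec:outline}, we have $\underline\Lambda(\cL_c)\geq1/(9k)$ for all sufficiently large $c$.
\end{Proposition}

\begin{proof}
Let $X=MW/(2k)$, $h=\lfloor\log X/\log(8k)\rfloor$ and $g=X^{1/h}$. Then $8k\leq g\leq9k$ when $c$ is large. The set
\[
A=\N\cap\bigcup_{i\geq0}[g^i,2g^i)
\]
has lower density $1/(g-1)\geq1/(9k)$. A quotient of two of its elements lies in $(g^i/2,2g^i)$ for some $i\in\Z$. By Lemma~\ref{lem:solutions}, a solution of $\cL_c$ in $A$ would give a quotient in
\[
[MW/k,2MW]=[2g^h,4kg^h]\subseteq[2g^h,g^{h+1}/2],
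\]
which is impossible.
\end{proof}

\section{Further questions}

Our proof needs many variables, because the cost $2^{-k}$ of the rotating residue classes has to be outweighed by the bound for periodic sets.

\begin{Question}
What is the least number of variables in an equation with $\Lambda(\cL)>\varrho(\cL)$? Is $\Lambda(\cL)=\varrho(\cL)$ for every non-invariant equation in three variables?
\end{Question}

The set in Theorem~\ref{thm:construction} has a density, but its intersections with the residue classes modulo $M_1$ do not. This suggests a stronger regularity hypothesis.

\begin{Question}
Let $A\subseteq\N$ be $\cL$-free, and suppose that its intersection with every residue class has a density. Must $d(A)\leq\varrho(\cL)$?
\end{Question}

Finally, we have proved no upper bound for $\Lambda(\cL_c)$, so Proposition~\ref{prop:lower} does not separate the two middle terms of \eqref{eq:chain}.

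\begin{Question}
Is $\underline\Lambda(\cL)/\Lambda(\cL)$ unbounded? Does $\log K(n)/(n\log n)$ converge, and if so, to what limit?
\end{Question}

\end{document}
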